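\documentclass[journal,draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\bg}{\boldsymbol\gamma}\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\Rc}{R_{\rm cut}}\newcommand{\Ro}{R_{\rm ord}}

\begin{document}
\title{Order-Optimal Coded Caching for Arbitrary Two-Dimensional
Multi-Access Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies multi-access coded caching (MACC) when cache-nodes and users
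occupy arbitrary positions in the plane. The cache-nodes may have different
memory sizes, and their coverage regions may be discs, squares or hexagons of
different sizes. Previous optimality guarantees for MACC concern highly
symmetric topologies. We characterize the memory-load tradeoff of every such
two-dimensional (2D) network within universal constants, against all coded
placements. With at least twice as many files as users, the memory needed for any
target load is determined within a constant factor. The optimal load is
determined within a constant factor by a one-line formula, unless the memory
accessed by some user falls just short of the library size. If every user
accesses a vanishing fraction of the library size and files greatly outnumber
users, the gap on the load is $2+o(1)$. The placements do not depend on the
topology, and the converses rest on planar separators. Finally, we show that the
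exception is necessary for linear schemes: on a square grid, their load can
exceed the cut-set bound by an unbounded factor.
\end{abstract}

\begin{IEEEkeywords}
Coded caching, multi-access coded caching, two-dimensional (2D) network,
order optimality, planar separator.
\end{IEEEkeywords}

\section{Introduction}
In the coded caching model of Maddah-Ali and Niesen (MN)~\cite{MN}, a server with
$N$ files broadcasts to $K$ users, each of which has a private cache of $M$
files. The caches are filled before the demands are known, and the \emph{load} is
the worst-case length of the broadcast, measured in files. The MN scheme achieves
the load $\frac{K(1-M/N)}{1+KM/N}$ when $KM/N$ is an integer. The optimal load is
known within a factor of about $2$ for all parameters~\cite{YMA}. In a cellular
network, however, the memory sits at access points with overlapping coverage. A
user then reads several caches, and each cache is read by several users. This is
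the multi-access coded caching (MACC) problem.

\subsection{Multi-access Caching on Regular Topologies}
Hachem \textit{et al.}~\cite{JHNS} placed $K$ cache-nodes on a ring, let each
user access $L$ consecutive ones, and bounded the optimal load within a factor
linear in $L$. Better schemes and converses followed~\cite{RK,CWLZC,NR}, and the
ring was recently solved within a factor of $2$ under uncoded
placement~\cite{WWCC}.

Zhang \textit{et al.}~\cite{ZWCC} introduced the two-dimensional (2D) model, in
which cache-nodes and users lie on a $K_1\times K_2$ wrap-around grid and each
user accesses an $L\times L$ square. They constructed several schemes and left
two problems open: converse bounds, and more general 2D cellular networks. Cheng
\textit{et al.}~\cite{CXZW} kept the cache-nodes on the grid and used coverage
discs of radius at most one grid step. With one user per access pattern, they
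obtained a gap of $48$.

\subsection{Multi-access Caching on General Topologies}
Away from the grid, the topology can change the answer drastically. If every
$L$-subset of the cache-nodes has its own user, the coded caching gain grows like
the $L^{\text{th}}$ power of the total memory~\cite{MKR}, and this is optimal
under uncoded placement~\cite{BE}. Related topologies come from combinatorial
designs~\cite{CWEC}. For an arbitrary topology, Yang \textit{et al.}~\cite{YWC}
fixed the MN placement, designed the delivery by graph coloring, and gave an
index coding converse for that placement. Irregular networks are well understood
when each user accesses a single cache-node~\cite{PUE,PR}, and load balancing
across cache-nodes was studied in~\cite{MSPE}.

To our knowledge, no constant-factor guarantee was known for irregular networks
with unbounded access degree. In particular, it was not known whether any layout
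in the plane can realize the large gains of~\cite{MKR}.

\subsection{Contribution and Paper Organization}
We allow arbitrary positions, coverage radii and memory sizes. The \emph{reach}
$\mu(\cS)$ of a set $\cS$ of users is the total size of the cache-nodes they
access, divided by the library size. A user is \emph{saturated} if its own reach
is at least $1$. Our results are as follows.
\begin{itemize}
\item For any topology, we give a scheme whose placement is maximum distance
separable (MDS) and still supports coded multicasting. Each user obtains the
maximum local caching gain, and the placement does not depend on the topology
(Theorem~\ref{th-scheme}).
\item For every 2D network in which each unsaturated user has reach at most
$1-\delta$, the optimal load is
\[
\Theta\Big(\min\Big\{N,\ \max_{\cS}\frac{|\cS|}{1+\mu(\cS)}\Big\}\Big),
\]
where $\cS$ ranges over sets of unsaturated users and the constants depend only
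on $\delta$. The hypothesis can be dropped if the scheme is given $1+\delta$
times the memory (Theorem~\ref{th-load}). It follows that planar layouts do not
realize the gains of~\cite{MKR} away from saturation.
\item For every 2D network with $N\ge2K$, the memory needed for any target load
is determined within a universal factor (Theorem~\ref{th-memory}).
\item For planar networks in which every user has small reach, the gap on the
load is $4+o(1)$, and it is $2+o(1)$ if also $K=o(N)$ (Theorem~\ref{th-two}).
\item On the grid of~\cite{ZWCC}, linear schemes can be worse than the cut-set
bound by a factor of order $\delta^{-1/2}$. Hence some dependence on $\delta$ is
unavoidable for them (Theorem~\ref{th-linear}).
\end{itemize}
The converses rest on one geometric fact. The users of a 2D network can be
divided into groups of small reach in such a way that little memory is shared
between groups. Whenever load balancing fails, one of these groups is crowded,
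and this group gives a strong cut-set bound.

Section~\ref{sec-pre} reviews the geometric tools, and Section~\ref{sec-model}
formulates the model. Section~\ref{sec-main} states the main results, which are
proved in Sections~\ref{sec-p1}--\ref{sec-p5}. Section~\ref{sec-con} concludes
the paper, and two auxiliary lemmas are proved in the Appendices.

\subsection*{Notations}
Calligraphic letters denote sets and bold letters denote vectors. We write
$[a]=\{1,\ldots,a\}$ and $(x)^+=\max\{x,0\}$. A constant is \emph{universal} if it
does not depend on any parameter of the network. Entropies are measured in files.

\section{Preliminary Results on Planar Set Systems}\label{sec-pre}
A \emph{planar support} of a set system is a planar graph on its ground set in
which every nonempty member induces a connected subgraph. A family of compact
connected regions in the plane is \emph{non-piercing} if $A\setminus B$ is
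connected for all members $A,B$. Discs of arbitrary radii form such a family, and
so do translated and scaled copies of one convex polygon. As usual, boundaries
are taken in general position. For these examples, this can be arranged by a
slight enlargement that does not change which regions meet.

\begin{lemma}(\cite{RR})\label{lem-RR}
Let $\mathcal F$ and $\mathcal G$ be finite non-piercing families, either of
which may be a set of points. The set system on $\mathcal F$ with members
$\{A\in\mathcal F: A\cap B\neq\emptyset\}$, $B\in\mathcal G$, has a planar
support. \hfill$\square$
\end{lemma}

\begin{lemma}(\cite[Theorem 1.1]{Lee})\label{lem-Lee}
Let $G$ be the intersection graph of a family of connected vertex sets of a
planar graph, with $v$ vertices and $m$ edges. One can delete $O(\sqrt m)$
vertices of $G$ so that each remaining component has at most $2v/3$ vertices.
\hfill$\square$
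\end{lemma}

A set is \emph{shattered} by a set system if each of its subsets is obtained by
intersecting it with a member.

\begin{lemma}(\cite{Hau})\label{lem-Hau}
Consider a set system on a finite probability space that shatters no set of more
than $d$ points, and let $0<\tau\le1$. Any subfamily whose pairwise symmetric
differences have probability greater than $\tau$ has at most
$e(d+1)(2e/\tau)^d$ members. \hfill$\square$
\end{lemma}

\section{System Model: Arbitrary 2D Multi-access Networks}\label{sec-model}
\subsection{Problem Formulation}
A server holds $N$ independent uniform files $\cW=\{W_1,\ldots,W_N\}$ of equal
length and reaches $K$ cache-less users over an error-free shared link. There are
$\Lambda$ cache-nodes. Cache-node $c$ has a memory of $\gamma_cN$ files, and
$\bg=(\gamma_1,\ldots,\gamma_\Lambda)$. Memory sizes, and factors that scale
them, are positive rationals. User $k$ reads the cache-nodes in
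$\cA_k\subseteq[\Lambda]$ at no cost. The sets $\cA_k$ form the \emph{topology}.
\begin{itemize}
\item \textbf{Placement phase:} Each cache-node stores a function of $\cW$ that
fits in its memory. This function may depend on the topology, but not on the
demands.
\item \textbf{Delivery phase:} User $k$ requests $W_{d_k}$. The server broadcasts
at most $R$ files, and each user must decode from the broadcast and the
cache-nodes it accesses.
\end{itemize}
The optimal load $R^\star(\bg)$ is the infimum of the values of $R$ that work for
all demands, over all file lengths and all schemes. For $\cS\subseteq[K]$, put
\[
\cA(\cS)=\bigcup_{k\in\cS}\cA_k,\qquad \mu(\cS)=\sum_{c\in\cA(\cS)}\gamma_c .
\]
We write $\mu_k=\mu(\{k\})$ and call $\varepsilon_k=(1-\mu_k)^+$ the
\emph{deficit} of user $k$. We also write
$\varepsilon(\cS)=\sum_{k\in\cS}\varepsilon_k$.

\begin{definition}\label{def-2D}
A topology is \emph{planar} if it satisfies the following conditions.
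\begin{itemize}
\item[C1.] For each $\cS\subseteq[K]$, the sets $\{k\in\cS:c\in\cA_k\}$,
$c\in[\Lambda]$, have a planar support on $\cS$.
\item[C2.] For each $\cT\subseteq[\Lambda]$, the sets $\cA_k\cap\cT$, $k\in[K]$,
have a planar support on $\cT$.
\end{itemize}
A network is \emph{2D} if its topology becomes planar after each cache-node is
replaced by at most four copies of the same size, each of its users being
attached to exactly one copy. We call the result the \emph{unfolded} network.
\hfill$\square$
\end{definition}

Both properties survive the deletion of users or cache-nodes. Unfolding leaves
each $\mu_k$ unchanged and multiplies each $\mu(\cS)$ by a factor between $1$ and
$4$.

\begin{example}
By Lemma~\ref{lem-RR}, the following topologies are planar, for arbitrary
positions of the users and cache-nodes.
\begin{itemize}
\item Each cache-node serves the users in a disc of its own radius.
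\item The coverage regions are triangles, squares or hexagons of a common shape
and orientation, and of arbitrary sizes.
\item Each user accesses the cache-nodes in a disc of its own radius, for
instance its $L$ nearest ones.
\end{itemize}
The wrap-around networks of~\cite{JHNS,ZWCC,CXZW} are 2D. Indeed, when the torus
is cut open, at most four translates of each coverage region contain users.
\hfill$\square$
\end{example}

\subsection{Two Converse Bounds}
We use two bounds that hold for any topology. The first is the cut-set bound
of~\cite{MN}, sharpened by Han's inequality as in~\cite{WTJC}. The second follows
the argument of~\cite{YMA}. Their proofs are recalled in Appendix~\ref{app-conv}.

\begin{lemma}\label{lem-conv}
We have $R^\star(\bg)\ge\Rc(\bg)$ and, if $N\ge K$, $R^\star(\bg)\ge\Ro(\bg)$,
where
\begin{align*}
\Rc(\bg)&=\max_{|\cS|\le N}|\cS|\big(1-\mu(\cS)\big),\\
\Ro(\bg)&=\max_{(k_1,\ldots,k_K)}\sum_{i=1}^{K}
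\Big(1-\frac{N\mu(\{k_1,\ldots,k_i\})}{N-i+1}\Big)^+ ,
\end{align*}
and the second maximum is over all orderings of the users. More precisely, let a
scheme have load $R$, let $|\cS|\le N$, and let $Z_\cS$ be the content of the
cache-nodes in $\cA(\cS)$. Then
\begin{equation}\label{eq-han}
R\ge\frac{|\cS|}{N}H(\cW\mid Z_\cS).
\end{equation}
\hfill$\square$
\end{lemma}

\section{Main Results}\label{sec-main}
\subsection{Proposed Schemes and Their Optimality}
We begin with a scheme that needs no geometric assumption.

\begin{theorem}(\emph{Shifted-Evaluation Scheme})\label{th-scheme}
For any topology, the load
\begin{equation}\label{eq-R1}
R_1(\bg)=\min_{\ell\in\{0,1,2,\ldots\}}\Big\{\ell+\max_{\cS\subseteq[K]}
\big[\varepsilon(\cS)-\ell\mu(\cS)\big]\Big\}
\end{equation}
is achievable, with a placement that depends only on $N$ and $\bg$.
\hfill$\square$
\end{theorem}

Sending the whole library achieves the load $N$ under the same placement. On 2D
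networks, the better of these two options is order optimal.

\begin{theorem}(\emph{Optimal Load})\label{th-load}
There is a universal constant $C$ such that the following statements hold for
every 2D network and every $\delta\in(0,1]$.
\begin{itemize}
\item[(i)] Suppose that each user is saturated or has deficit at least $\delta$.
Let $D$ be the maximum of $\frac{|\cS|}{1+\mu(\cS)}$ over all sets $\cS$ of
unsaturated users. Then
\[
\frac{\delta^6}{C}\min\{N,D\}\le\Rc(\bg)\le R^\star(\bg)
\le\min\{N,R_1(\bg)\}\le4\min\{N,D\}.
\]
\item[(ii)] With no assumption on the deficits,
\[
R^\star\big((1+\delta)\bg\big)\le\min\big\{N,R_1\big((1+\delta)\bg\big)\big\}
\le C\delta^{-6}\Rc(\bg).
\]
\end{itemize}
\hfill$\square$
\end{theorem}

The whole gap can also be moved to the memory, with no loss in the load.

\begin{theorem}(\emph{Optimal Memory})\label{th-memory}
There is a universal constant $C$ such that every 2D network with $N\ge2K$
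satisfies
\[
R^\star(C\bg)\le\Ro(\bg)\le R^\star(\bg).
\]
The first inequality is attained by a placement that depends only on $N$ and
$\bg$. \hfill$\square$
\end{theorem}

Thus, for any target load, the factor by which the memory sizes must be scaled to
attain it is known up to the factor $C$. The constants above are large, but they
become small when the library is much larger than the memory near any one user.

\begin{theorem}(\emph{Factor Two for Small Reach})\label{th-two}
There are universal constants $\eta_0>0$ and $C$ such that every planar network
with $N\ge K$ and $\max_k\mu_k\le\eta\le\eta_0$ satisfies
\[
R_1(\bg)\le\big(1+C\eta^{1/3}\big)\min\Big\{4,\frac{2N}{N-K+1}\Big\}R^\star(\bg).
\]
\hfill$\square$
\end{theorem}

Only the reach of single users is restricted here. The total memory and the
access degrees may be arbitrarily large. The factor $2$ matches the one
of~\cite{YMA} for private caches.

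\begin{corollary}(\emph{Coded Caching Gain in the Plane})\label{cor-gain}
If a 2D network has $N\ge K$ and $\mu_k\le1/2$ for all $k$, then
$R^\star(\bg)=\Omega\big(K/(1+t)\big)$, where $t=\sum_c\gamma_c$.
\hfill$\square$
\end{corollary}
This follows from Theorem~\ref{th-load}(i), since $K/(1+t)\le D\le N$.

\begin{remark}(\emph{The role of planarity})
Corollary~\ref{cor-gain} fails for general topologies. Place one user on each
pair of $\Lambda$ cache-nodes, and let $\gamma_c=1/4$ and $t=\Lambda/4$ be such
that $t$ is an integer. The scheme of~\cite{MKR} has load
$\binom{\Lambda}{t+2}/\binom{\Lambda}{t}<9$, whereas $K/(1+t)$ grows linearly in
$\Lambda$. \hfill$\square$
\end{remark}

\begin{remark}(\emph{The square grid})
Consider the grid of~\cite{ZWCC} with $L\le\min\{K_1,K_2\}$ and $N\ge K=K_1K_2$.
Write $\gamma=M/N$ and suppose that $\varepsilon=1-L^2\gamma>0$. Since
$\mu(\cS)\ge\gamma|\cS|$, we have $D=K/(1+K\gamma)$. The grouping scheme
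of~\cite{ZWCC} has load $\varepsilon D$, so it is order optimal when $\varepsilon$
is bounded away from $0$. Theorem~\ref{th-scheme} gives a load of at most
$\min\{K\varepsilon,\lceil\varepsilon/\gamma\rceil\}$. This bound is somewhat
larger, but it needs no divisibility condition. \hfill$\square$
\end{remark}

Finally, we consider the dependence on $\delta$. A scheme is \emph{linear} if the
cache contents and the broadcast are linear functions of the library over a
finite field. Coding across files is allowed.

\begin{theorem}(\emph{A Converse Beyond the Cut-set Bound})\label{th-linear}
Consider the grid of~\cite{ZWCC} with $K_1=K_2=L+1=P\ge5$, $N\ge P^2$ and
$M=\frac{N}{P(P-1)}$. Every user has deficit $1/P$, and $\Rc=\Ro=1/P$. However,
every linear scheme has load at least $\frac1{12\sqrt P}$. \hfill$\square$
\end{theorem}

Hence no linear scheme can be within $o(\delta^{-1/2})$ of these bounds on all 2D
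networks.

\subsection{Example of the Scheme in Theorem~\ref{th-scheme}}
Take six cache-nodes with $\gamma_c=1/3$. User $k\in[6]$ accesses cache-nodes $k$
and $k+1$ cyclically, and a seventh user accesses cache-nodes $1,3,5$. Fix $24$
distinct field elements $\alpha_{c,j}$, where $c\in[6]$ and $j\in\mathbb Z_4$.
\begin{itemize}
\item \textbf{Placement phase.} File $W_d$ consists of polynomials $f_{d,\bt}$ of
degree at most $2$, one for each $\bt\in\mathbb Z_4^6$. Cache-node $c$ stores all
the values $f_{d,\bt}(\alpha_{c,\theta_c})$. User $7$ knows three values of each
polynomial and decodes immediately. Each other user lacks one value.
\item \textbf{Delivery phase.} Let $\mathbf e_k$ be the $k^{\text{th}}$ unit
vector. For each $\bt$, the server sends the polynomial
$Y_{\bt}=\sum_{k=1}^6f_{d_k,\bt+\mathbf e_k}$. User $k$ evaluates it at
$\alpha_{k,\theta_k}$. The five interfering values are stored in cache-node $k$.
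What remains is a new value of $f_{d_k,\bt+\mathbf e_k}$, because cache-node $k$
stores the value of that polynomial at $\alpha_{k,\theta_k+1}$.
\end{itemize}
The load is $1$, whereas sending the missing values separately would cost $2$.

\section{Proof of Theorem~\ref{th-scheme}}\label{sec-p1}
The scheme combines the MDS placement that attains zero load in~\cite{JHNS} with
the indexing of packets by vectors used in the partition constructions
of~\cite{YCTC,CJYT}. Here the vector selects the evaluation points of the code.

Choose an integer $n\ge2$ such that every $m_c=n\gamma_c$ is an integer. Divide
cache-node $c$ into $m_c$ \emph{slots}, and let $\cI$ be the set of all slots.
Over a large enough finite field, fix distinct elements $\alpha_{i,j}$ for
$i\in\cI$ and $j\in\mathbb Z_{n+1}$.

\begin{itemize}
\item \textbf{Placement phase.} File $W_d$ consists of polynomials $f_{d,\bt}$ of
degree less than $n$, one for each $\bt\in\mathbb Z_{n+1}^{\cI}$. Slot $i$ stores
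$f_{d,\bt}(\alpha_{i,\theta_i})$ for all $d$ and $\bt$. This is a $1/n$ fraction
of the library, so the memory constraints hold. User $k$ knows $n\mu_k$ values of
each polynomial at distinct points, and needs $n\varepsilon_k$ more.

\item \textbf{Assignment of slots.} Fix $\ell$. Consider the flow network in which
user $k$ supplies at most $n\varepsilon_k$ units, can send them to any slot it
accesses, and each slot absorbs at most $\ell$ units. By the max-flow min-cut
theorem, an integral maximum flow leaves exactly
\begin{equation}\label{eq-left}
n\max_{\cS\subseteq[K]}\big[\varepsilon(\cS)-\ell\mu(\cS)\big]
\end{equation}
units unsent. Schedule $\ell$ rounds. In each round, each slot is assigned to at
most one user, and in total slot $i$ is assigned to user $k$ once for each unit
of flow from $k$ to $i$. On the $h^{\text{th}}$ such occasion, we say that the
slot has \emph{shift} $h$. Note that $1\le h\le n$.

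\item \textbf{Delivery phase.} In a given round, let
$\mathbf s_k\in\mathbb Z_{n+1}^{\cI}$ contain the shifts of the slots assigned to
user $k$, and zeros elsewhere. For each $\bt$, the server sends the coefficients
of
\[
Y_{\bt}=\sum_{k:\,\mathbf s_k\ne\mathbf 0}f_{d_k,\bt+\mathbf s_k}.
\]
Each round costs one file. After the last round, for each unsent unit of user
$k$, the server sends one further value of every polynomial $f_{d_k,\bt}$, at a
point where this user does not yet know it. Each such unit costs $1/n$ files.

\item \textbf{Decodability.} Suppose that slot $i$ is assigned to user $k$ with
shift $h$. For $k'\ne k$, the $i^{\text{th}}$ coordinate of $\mathbf s_{k'}$ is
zero, so slot $i$ stores $f_{d_{k'},\bt+\mathbf s_{k'}}(\alpha_{i,\theta_i})$.
User $k$ subtracts these values from $Y_{\bt}(\alpha_{i,\theta_i})$. As $\bt$
varies, it obtains $f_{d_k,\bt'}(\alpha_{i,\theta'_i-h})$ for every $\bt'$.
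Different pairs $(i,h)$ give different points, and none of them is a point at
which $f_{d_k,\bt'}$ is cached. Hence every unit of flow supplies one new value
of each requested polynomial, and the user decodes by interpolation.
\end{itemize}
The load is $\ell$ plus $1/n$ times~\eqref{eq-left}. Minimizing over $\ell$
gives~\eqref{eq-R1}.

\section{Proof of Theorem~\ref{th-load}}\label{sec-p2}
\subsection{Dividing the Users into Groups of Small Reach}
The first lemma combines the sampling method of Clarkson and Shor~\cite{CS} with
recursive separation in the style of Frederickson~\cite{Fre}.

\begin{lemma}\label{lem-div}
There is a universal integer $\kappa\ge144$ with the following property. Suppose
that every user in $\cS$ has reach at most $\eta$, and let $g\ge\kappa\eta>0$.
\begin{itemize}
\item[(a)] In a planar network, $\cS$ can be partitioned into groups of reach at
most $g$ whose reaches sum to at most $\big(1+\sqrt{\kappa\eta/g}\big)\mu(\cS)$.
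\item[(b)] In a 2D network, $\cS$ can be partitioned into at most
$1+32\mu(\cS)/g$ groups of reach at most $g$.
\end{itemize}
\hfill$\square$
\end{lemma}

\begin{proof}
Assume first that the network is planar, and put $x=\mu(\cS)$.

\emph{Step 1. Few pairs of cache-nodes share a user.} Call two cache-nodes
\emph{adjacent} if some user in $\cS$ accesses both. Form a random set $\cT$ by
including each $c\in\cA(\cS)$ independently with probability
$p_c=\gamma_c/(2\eta)\le1/2$. Suppose that $k\in\cS$ accesses $c$ and $c'$. Since
$\sum_{c''\in\cA_k}p_{c''}\le1/2$, we have $\cA_k\cap\cT=\{c,c'\}$ with
probability at least $p_cp_{c'}/2$. In that event, $\{c,c'\}$ is an edge of the
planar support in Condition C2, which has at most $3|\cT|$ edges. Taking
expectations and using $\mathbb E|\cT|=x/(2\eta)$, we get
\begin{equation}\label{eq-edges}
\sum_{\{c,c'\}\ \text{adjacent}}\gamma_c\gamma_{c'}\le12\eta x .
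\end{equation}

\emph{Step 2. One split.} Let $G$ be the graph on the slots of the cache-nodes in
$\cA(\cS)$, as defined in Section~\ref{sec-p1}, in which two slots are joined if
a user in $\cS$ accesses both. It has $nx$ vertices. By~\eqref{eq-edges} and
$\gamma_c\le\eta$, it has at most $13n^2\eta x$ edges. By Condition C1, it is an
intersection graph of connected vertex sets of a planar graph.

Lemma~\ref{lem-Lee} now gives a separator of at most $n\kappa_1\sqrt{\eta x}$
slots, where $\kappa_1\ge1$ is a universal integer. The remaining components can
be collected into two sides of at most $2nx/3$ slots each. To do so, add
components to the first side in order of decreasing size until it has at least
$nx/3$ slots or none is left.

The slots accessed by one user form a clique, so they meet at most one side.
Assign the user to that side, or to either side if they meet neither. This
partitions $\cS$ into two sets whose reaches $x'$ and $x''$ satisfy
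\begin{equation}\label{eq-split}
\max\{x',x''\}\le\tfrac23x+\kappa_1\sqrt{\eta x},\qquad
x\le x'+x''\le x+\kappa_1\sqrt{\eta x}.
\end{equation}

\emph{Step 3. Recursion.} Put $\kappa=144\kappa_1^2$, and keep splitting every
set whose reach $x$ exceeds $g$. For such a set,
$\kappa_1\sqrt{\eta x}\le x/12$, so~\eqref{eq-split} gives
$x',x''\in[x/4,3x/4]$. Thus the process terminates, and
\[
\sqrt{x'}+\sqrt{x''}\ge\tfrac{1+\sqrt3}{2}\sqrt x\ge\tfrac43\sqrt x .
\]
Let $\psi(y)=y-3\kappa_1\sqrt{\eta y}$. The last inequality and~\eqref{eq-split}
give $\psi(x')+\psi(x'')\le\psi(x)$. Hence the values of $\psi$ at the reaches of
the final groups sum to at most $\mu(\cS)$.

If no split occurs, there is nothing to prove. Otherwise each final group has
reach $y>g/4$, so $\psi(y)\ge(1-z/2)y$, where $z=\sqrt{\kappa\eta/g}\le1$. Since
$1/(1-z/2)\le1+z$, part (a) follows. Moreover, there are at most
$\max\{1,8\mu(\cS)/g\}$ groups. Applying this count to the unfolded network
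proves part (b).
\end{proof}

Lemma~\ref{lem-div} produces groups that are much larger than a single user,
whereas the cut-set bound needs groups of reach less than $1$. The next lemma
bridges this gap. It is a combinatorial counterpart of shallow
cuttings~\cite{Mat}.

\begin{lemma}\label{lem-fine}
There is a universal constant $C_1\ge1$ such that, in a 2D network, any set $\cS$
of users with $\mu_k\le1-\delta$ can be partitioned into at most
$C_1\delta^{-5}(1+\mu(\cS))$ groups of reach at most $1-\delta/2$.
\hfill$\square$
\end{lemma}

\begin{proof}
By unfolding, it suffices to treat planar networks. Lemma~\ref{lem-div}(b) with
$\eta=1$ and $g=\kappa$ divides $\cS$ into at most $1+\mu(\cS)$ parts of reach at
most $\kappa$. We divide each part into $O(\delta^{-5})$ groups.

The sets $\cA_k$ shatter no five cache-nodes. Otherwise all ten pairs of these
cache-nodes would be edges of the planar support in Condition C2, which is
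impossible. Define the distance between users $k$ and $k'$ as
$\sum_{c\in\cA_k\triangle\cA_{k'}}\gamma_c$, and put $\rho=\delta/(2\kappa)$.
Within the part, choose a maximal set of users, called \emph{centers}, whose
pairwise distances exceed $\rho$. Apply Lemma~\ref{lem-Hau} with $d=4$ and
$\tau=\rho/\kappa$, giving each cache-node of the part the probability
$\gamma_c/\kappa$ and a dummy point the rest. It shows that there are
$O(\delta^{-4})$ centers. Attach each user of the part to a center within
distance $\rho$.

Fix a center $w$ and delete the cache-nodes in $\cA_w$. In the remaining network,
each user attached to $w$ has reach at most $\rho$, and together these users have
reach at most $\kappa$. Lemma~\ref{lem-div}(b) with $\eta=\rho$ and $g=\delta/2$
divides them into $O(1/\delta)$ groups of reach at most $\delta/2$. When $\cA_w$
is restored, each group has reach at most $\mu_w+\delta/2\le1-\delta/2$.
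\end{proof}

\subsection{Matching the Two Bounds}
Let $\cU_\delta=\{k:\mu_k\le1-\delta\}$, and let $D_\delta$ be the maximum of
$|\cS|/(1+\mu(\cS))$ over $\cS\subseteq\cU_\delta$.

For the converse, apply Lemma~\ref{lem-fine} to a set attaining $D_\delta$. Its
largest group has at least $\delta^5D_\delta/C_1$ users and reach at most
$1-\delta/2$. Keeping at most $N$ of these users, we obtain
\begin{equation}\label{eq-low}
\Rc(\bg)\ge\frac{\delta^6}{2C_1}\min\{N,D_\delta\}.
\end{equation}

For achievability, let $\bg'\ge\bg$ be memory sizes under which all users outside
$\cU_\delta$ are saturated, and use primes for the corresponding reaches and
deficits. Every set $\cS$ satisfies
\[
\varepsilon'(\cS)\le|\cS\cap\cU_\delta|\le D_\delta\big(1+\mu'(\cS)\big).
\]
Taking $\ell=\lceil D_\delta\rceil$ in~\eqref{eq-R1} gives
\begin{equation}\label{eq-up}
R_1(\bg')\le\lceil D_\delta\rceil+D_\delta\le4D_\delta ,
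\end{equation}
where we used that $D_\delta$ is either $0$ or at least $1/2$.

Part (i) follows from~\eqref{eq-low} and~\eqref{eq-up} with $\bg'=\bg$. For part
(ii), use both inequalities with $\delta/2$ in place of $\delta$ and with
$\bg'=(1+\delta)\bg$. This is allowed because $(1+\delta)(1-\delta/2)\ge1$.

\section{Proof of Theorem~\ref{th-memory}}\label{sec-p3}
We first spread the users over the cache-nodes as evenly as possible. The
following lemma is a case of the principal partition of a
polymatroid~\cite{Fuj}. It is proved in Appendix~\ref{app-bal}.

\begin{lemma}\label{lem-bal}
Let $\cU$ be a set of users, and let $\cS_0$ consist of those that access no
cache-node. There are sets $\cS_0\subset\cS_1\subset\cdots\subset\cS_r=\cU$ with
reaches $0=a_0<a_1<\cdots<a_r$ such that the following statements hold. Here
$\cB_j=\cS_j\setminus\cS_{j-1}$ and $\lambda_j=|\cB_j|/(a_j-a_{j-1})$.
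\begin{itemize}
\item If $r\ge1$, then $\lambda_1\ge\cdots\ge\lambda_r\ge1/\max_{k\in\cU}\mu_k$.
\item There are rational weights $x_{k,c}\ge0$, for $k\in\cU\setminus\cS_0$ and
$c\in\cA_k$, such that $\sum_cx_{k,c}=1$ for each $k$, and
$\sum_kx_{k,c}=\lambda_j\gamma_c$ for each
$c\in\cA(\cS_j)\setminus\cA(\cS_{j-1})$.
\end{itemize}
\hfill$\square$
\end{lemma}

In this section, we apply the lemma to the set $\cU$ of unsaturated users.

\subsection{A Scheme with Memory \texorpdfstring{$2\bg$}{}}
Half of the memory holds the placement of Section~\ref{sec-p1}, which serves the
saturated users. The other half runs the decentralized scheme of~\cite{MNdec} in
its shared-cache form~\cite{PUE,PR}, with each slot acting as a cache.

\begin{itemize}
\item \textbf{Placement phase.} Put $p=1/n$. Split each file into packets
$W_{d,\cT}$, $\cT\subseteq\cI$, of relative size
$p^{|\cT|}(1-p)^{|\cI|-|\cT|}$. Slot $i$ stores the packets with $i\in\cT$, which
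form a $1/n$ fraction of the library.
\item \textbf{Delivery phase.} The users in $\cS_0$ receive their files in full.
Each other user $k\in\cU$ divides every packet of its file into disjoint
portions, and allots a fraction $x_{k,c}/m_c$ to each slot of each $c\in\cA_k$.
For each nonempty $\cT$ and each $i\in\cT$, concatenate the portions of the
packets $W_{d_k,\cT\setminus\{i\}}$ allotted to slot $i$. The server sends the
sum of these $|\cT|$ strings, padded with zeros to a common length.
\item \textbf{Decodability.} Slot $i$ stores every string in this sum except its
own. So each user recovers all its portions that are not already stored in the
slots to which they are allotted.
\end{itemize}
Let $\omega_i$ be the total fraction allotted to slot $i$, and number the slots
so that $\omega_1\ge\omega_2\ge\cdots$. Then $\omega_i=\lambda_j/n$ for
$na_{j-1}<i\le na_j$, and $\omega_i=0$ for $i>na_r$. The sums have total length
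\[
\sum_{\cT\ne\emptyset}\omega_{\min\cT}\,p^{|\cT|-1}(1-p)^{|\cI|-|\cT|+1}
=\sum_i\omega_i(1-p)^i .
\]
Since $(1-p)^i\le n\int_{(i-1)/n}^{i/n}e^{-y}\,dy$, the load $R_2$ of this scheme
satisfies
\begin{equation}\label{eq-R2}
R_2\le|\cS_0|+\sum_{j=1}^r\lambda_j\int_{a_{j-1}}^{a_j}e^{-y}\,dy .
\end{equation}

\subsection{Comparison with the Converse}
Let $J$ be the last index with $a_J\le4$. Put $\lambda=\lambda_{J+1}$, or
$\lambda=0$ if $J=r$. For $1\le j\le J$, the average of $e^{-y}$ over
$[a_{j-1},a_j]$ is at most its average $(1-e^{-a_j})/a_j$ over $[0,a_j]$. The
function $(1-e^{-a})/a$ is convex, tends to $1$ at $0$, and is less than $1/3$ at
$4$. It is therefore at most $1-a/6$ on $(0,4]$. Hence~\eqref{eq-R2} gives
\begin{equation}\label{eq-R2b}
R_2\le|\cS_0|+\sum_{j=1}^J|\cB_j|\Big(1-\frac{a_j}6\Big)+\lambda e^{-a_J}.
\end{equation}

Put $\xi=1/(4+4\kappa)\le1/12$. We claim that $R_2\le\Ro(\xi\bg/2)$. Since
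$N\ge2K$, every ordering satisfies
\[
\Ro(\xi\bg/2)\ge\sum_{i}\big(1-\xi\mu(\{k_1,\ldots,k_i\})\big)^+ ,
\]
where $\mu$ still refers to $\bg$. Start the ordering with
$\cS_0,\cB_1,\ldots,\cB_J$. These users contribute at least
\begin{equation}\label{eq-first}
|\cS_0|+\sum_{j=1}^J|\cB_j|(1-\xi a_j).
\end{equation}
If $\lambda=0$, this proves the claim. Otherwise there are two cases.
\begin{itemize}
\item \emph{Case $a_J\ge2$.} We have
\[
\sum_{j=1}^J|\cB_j|a_j\ge\lambda\sum_{j=1}^Ja_j(a_j-a_{j-1})
\ge\lambda a_J^2/2\ge2\lambda .
\]
So~\eqref{eq-first} exceeds the first two terms of~\eqref{eq-R2b} by at least
$2\lambda(1/6-\xi)\ge\lambda/6\ge\lambda e^{-a_J}$.
\item \emph{Case $a_J<2$.} Put $b=a_{J+1}-a_J>2$, and delete the cache-nodes in
$\cA(\cS_J)$. In the remaining network, $\cB_{J+1}$ has $\lambda b$ users and
reach $b$. Lemma~\ref{lem-div}(b) with $\eta=1$ and $g=\kappa$ divides it into at
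most $1+b/4<b$ groups of reach at most $\kappa$. The two largest groups, or the
only group, contain at least $2\lambda$ users. Put these users next in the
ordering. The reach stays below $2+2\kappa$, so each of them contributes at least
$1/2$. Together they add at least $\lambda\ge\lambda e^{-a_J}$
to~\eqref{eq-first}.
\end{itemize}
This proves the claim, so $R^\star(2\bg)\le\Ro(\xi\bg/2)$ for every $\bg$.
Rescaling $\bg$ gives Theorem~\ref{th-memory} with $C=4/\xi$.

\section{Proof of Theorem~\ref{th-two}}\label{sec-p4}
Apply Lemma~\ref{lem-bal} to all the users. Let $J$ now be the last index with
$a_J\le1$, and put $\lambda=\lambda_{J+1}$, or $\lambda=0$ if $J=r$. Then
$|\cS_J|\ge\lambda a_J$. We compare both bounds with
\[
\Gamma=|\cS_J|+\lambda(1-a_J).
\]

\subsection{Achievability}
Every set $\cS$ satisfies
$\varepsilon(\cS)\le|\cS|\le|\cS_0|+\sum_{c\in\cA(\cS)}\sum_kx_{k,c}$. Hence
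\[
\varepsilon(\cS)-\lambda\mu(\cS)\le|\cS_0|+\sum_{j=1}^J(\lambda_j-\lambda)
(a_j-a_{j-1})=|\cS_J|-\lambda a_J .
\]
Taking $\ell=\lceil\lambda\rceil$ in~\eqref{eq-R1} gives
$R_1\le\Gamma+\lceil\lambda\rceil-\lambda$. If $\lambda>0$, then
$\Gamma\ge\lambda\ge1/\eta$. In all cases,
\begin{equation}\label{eq-ach4}
R_1\le(1+\eta)\Gamma .
\end{equation}

\subsection{Converse}
Take $\eta_0=\kappa^{-3/2}$, $g=\eta^{1/3}$ and $\beta=1+\sqrt\kappa\,\eta^{1/3}$.
Then $\kappa\eta\le g\le1/12$, and the factor in Lemma~\ref{lem-div}(a) equals
$\beta$.

Consider any set $\cB$ of reach $b>0$. Partition it by Lemma~\ref{lem-div}(a),
and list the groups by decreasing number of users per unit of reach, with groups
of reach zero first. An initial run of groups whose reaches sum to $s$ then
contains at least $s|\cB|/(\beta b)$ users. For $0<z\le b$, take the shortest
initial run that contains at least $z|\cB|/b$ users. Without its last group, its
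reaches sum to less than $\beta z$. So this run has reach at most $\beta z+g$.

Order $\cS_J$ in this way, or arbitrarily if $a_J=0$. If $J<r$, continue with
$\cB_{J+1}$, ordered in the same way in the network from which $\cA(\cS_J)$ is
deleted. We claim that, for every $y\in(0,1]$,
\begin{equation}\label{eq-prefix}
\text{the first $\lceil y\Gamma\rceil$ users have reach at most $\beta y+g$.}
\end{equation}
If $y\le a_J$, take $z=y$ in $\cS_J$. The run has at least
$y|\cS_J|/a_J\ge y\Gamma$ users. If $y>a_J$, take all of $\cS_J$ and, if $J<r$,
the run for $z=y-a_J$ in $\cB_{J+1}$. This gives at least
$|\cS_J|+\lambda(y-a_J)\ge y\Gamma$ users, with reach at most
$a_J+\beta(y-a_J)+g$. Both inequalities on the number of users follow from
$|\cS_J|\ge\lambda a_J$. This proves~\eqref{eq-prefix}.

Using~\eqref{eq-prefix} with $y=(1-g)/(2\beta)$, we get
\[
\Rc\ge\frac{(1-g)^2}{4\beta}\,\Gamma .
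\]
Put $\nu=N/(N-K+1)$. If $\nu\le2$, then~\eqref{eq-prefix} also gives
\[
\Ro\ge\Gamma\int_0^1\big(1-\nu(\beta y+g)\big)^+dy
=\frac{(1-\nu g)^2}{2\nu\beta}\,\Gamma .
\]
Together with~\eqref{eq-ach4}, these bounds show that
\[
R_1\le\frac{(1+\eta)\beta}{(1-2g)^2}\min\{4,2\nu\}R^\star ,
\]
which proves Theorem~\ref{th-two}.

\section{Proof of Theorem~\ref{th-linear}}\label{sec-p5}
Label the users and cache-nodes by $[P]\times[P]$, so that user $(i,j)$ accesses
all the cache-nodes outside row $i$ and column $j$. One user has reach $1-1/P$.
Two users access at least $P(P-1)$ cache-nodes and have reach at least $1$. Hence
$\Rc=\Ro=1/P$.

Fix a linear scheme with load $R$. We may assume that $R<1/4$, and we put
$s=\min\{P,\lfloor1/(4R)\rfloor\}$. All dimensions and ranks below are divided by
the file length. By repeating the scheme and padding with zeros, we may assume
that each cache-node stores a vector of dimension exactly $M$.

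Let $E$ be the space of libraries, and let $Z:E\to V$ be the placement, where
$\dim E=N$ and $\dim V=P^2M$. Let $V_i$ and $V'_j$ be the subspaces of $V$
supported on row $i$ and column $j$, respectively. Each has dimension
$PM=N/(P-1)$. Let $Q:V\to V/Z(E)$ be the quotient map.

\subsection{The Rows and Columns Have a Large Common Image}
The users in row $i$ together access all the cache-nodes outside row $i$.
By~\eqref{eq-han}, the space $X_i=Z^{-1}(V_i)$ has dimension at most $NR/P$.
Moreover,
\[
\dim V/Z(E)=PM+\dim\ker Z,\qquad \dim Q(V_i)=PM-\dim X_i+\dim\ker Z .
\]
So $Q(V_i)$ has codimension at most $NR/P$, and the same holds for $Q(V'_j)$.
Since $sR\le1/4$, the space
\[
\Omega=\bigcap_{i\in[s]}Q(V_i)\cap\bigcap_{j\in[s]}Q(V'_j)
\]
has dimension at least $PM-2sNR/P\ge N/(2P)$.

Choose linear maps $u_i:\Omega\to V_i$ and $v_j:\Omega\to V'_j$ such that $Qu_i$
and $Qv_j$ are the identity on $\Omega$. Choose also a linear map $T:V\to E$ such
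that $ZT$ is the identity on $Z(E)$. For $i,j\in[s]$, define
\[
\phi_{ij}=Tu_i-Tv_j:\Omega\to E .
\]
Since $Q(u_i-v_j)=0$, we have $Z\phi_{ij}=u_i-v_j$. Thus, for any library in the
image of $\phi_{ij}$, user $(i,j)$ reads only zeros in its cache-nodes. If
$\phi_{ij}z=0$, then $u_iz=v_jz$ lies in $V_i\cap V'_j$, which has dimension $M$.
As $u_i$ is injective and $P\ge5$,
\[
\operatorname{rank}\phi_{ij}\ge\frac N{2P}-M\ge\frac N{4P}=:r_0 .
\]

\subsection{Two Estimates of One Rank}
Let $\pi_d$ extract file $d$ from a library. For demands $(d_{ij})$, define the
linear map
\[
\Phi(z)=\big(\pi_{d_{ij}}\phi_{ij}z\big)_{i,j\in[s]},\qquad z\in\Omega,
\]
and let $A$ be the broadcast map for these demands, which has rank at most $R$.

Suppose that $ATu_iz=ATv_jz=0$ for all $i,j\in[s]$. For the library $\phi_{ij}z$,
user $(i,j)$ then observes the same data as for the zero library. Its requested
file must therefore be zero, so $\Phi(z)=0$. Hence, for all demands,
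\begin{equation}\label{eq-rank}
\operatorname{rank}\Phi\le2sR .
\end{equation}

Now choose the demands of the $s^2$ users one at a time. Suppose that the
components of $\Phi$ chosen so far have joint rank $h$, and that user $(i,j)$ is
next. The $N$ maps $\pi_d\phi_{ij}$ have joint rank at least $r_0$, so one of
them raises $h$ by at least $(r_0-h)/N$. Thus either the rank reaches $r_0/2$, or
each step adds at least $r_0/(2N)$. Since $s^2\le N$, in both cases
\[
\operatorname{rank}\Phi\ge\frac{s^2r_0}{2N}=\frac{s^2}{8P}.
\]
With~\eqref{eq-rank}, this gives $R\ge s/(16P)$. If $s=P$, then $R\ge1/16$.
Otherwise $s\ge1/(8R)$, so $R^2\ge1/(128P)$. In both cases
$R\ge1/(12\sqrt P)$.

\section{Conclusion}\label{sec-con}
We characterized the memory-load tradeoff of arbitrary 2D multi-access networks
within universal constants. Away from saturation, the optimal load is governed by
the largest number of users per unit of reachable memory, and knowing the
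topology during placement improves it by at most a constant factor.

Several problems remain open. We have not determined the load at a fixed memory
within a universal factor when some deficits are positive but very small. There
the gap between the best linear schemes and the cut-set bound can be of order
$\delta^{-1/2}$, and we have shown only that it is $O(\delta^{-6})$. We do not
know whether Theorem~\ref{th-linear} extends to nonlinear schemes. We have not
optimized the constants in Theorems~\ref{th-load} and~\ref{th-memory}, and the
subpacketization of both schemes is exponential in the number of slots.

\appendices
\section{Proof of Lemma~\ref{lem-conv}}\label{app-conv}
Let $|\cS|=s\le N$, and let the users in $\cS$ request the files indexed by an
$s$-set $\cD$. They decode these files from $Z_\cS$ and the broadcast, so
$R\ge H(W_\cD\mid Z_\cS)$. By the conditional form of Han's
inequality~\cite[Sec.~17.6]{CT}, the average of the right-hand side over $\cD$ is
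at least $\frac sNH(\cW\mid Z_\cS)$. This proves~\eqref{eq-han}. Since
$H(\cW\mid Z_\cS)\ge N-N\mu(\cS)$, we get $R\ge\Rc$.

For the second bound, fix an ordering. Let $Z_i$ be the content accessed by the
first $i$ users, let $F_i$ be the file requested by the $i^{\text{th}}$ user, and
let $X$ be the broadcast. Put $h_i=H(X\mid Z_i,F_1,\ldots,F_i)$ and $h_0=H(X)$.
Since $F_i$ is a function of $X$ and $Z_i$,
\[
h_{i-1}\ge H(X\mid Z_i,F_1,\ldots,F_{i-1})
=H(F_i\mid Z_i,F_1,\ldots,F_{i-1})+h_i .
\]
Hence $R\ge\sum_iH(F_i\mid Z_i,F_1,\ldots,F_{i-1})$. Average this inequality over
all vectors of distinct demands. Given the first $i-1$ demands, the other
$N-i+1$ files have joint conditional entropy at least
$N-i+1-N\mu(\{k_1,\ldots,k_i\})$. By subadditivity and nonnegativity of entropy,
the average of the $i^{\text{th}}$ term is at least the $i^{\text{th}}$ term of
$\Ro$.

\section{Proof of Lemma~\ref{lem-bal}}\label{app-bal}
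Suppose that $\cS_{j-1}\ne\cU$ has been defined, and that every remaining user
accesses a cache-node outside $\cA(\cS_{j-1})$. This holds for $j=1$. Let $\cB_j$
be a nonempty set of remaining users that maximizes
\[
\frac{|\cB|}{\mu(\cS_{j-1}\cup\cB)-\mu(\cS_{j-1})},
\]
and put $\cS_j=\cS_{j-1}\cup\cB_j$. The maximum is $\lambda_j$. No remaining user
has all its cache-nodes in $\cA(\cS_j)$, since adding it to $\cB_j$ would
increase the ratio. So the construction can continue.

Single users are candidates, which gives $\lambda_j\ge1/\max_{k\in\cU}\mu_k$. If
$\lambda_{j+1}>\lambda_j$, then $\cB_j\cup\cB_{j+1}$ would have a larger ratio
than $\cB_j$, which is a contradiction.

Finally, give each cache-node $c\in\cA(\cS_j)\setminus\cA(\cS_{j-1})$ the
capacity $\lambda_j\gamma_c$. By the choice of $\cB_j$, each subset of $\cB_j$
accesses a total capacity at least equal to its size. The max-flow min-cut
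theorem therefore gives a rational flow that sends one unit from each user in
$\cB_j$ to these cache-nodes. The total capacity is exactly $|\cB_j|$, so every
capacity is met. These flows are the weights $x_{k,c}$.

\end{document}
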